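\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\Ep}{\mathcal E_p^+}
\newcommand{\FF}{\mathbb F}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Minimum Positive $p$-Energy at Given Order and Size]
{Minimum Positive $p$-Energy at Given Order and Size, Nonnegative Matrices,
and Generalized Quadrangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
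We determine how small the positive $p$-energy $\Ep(G)$ of a graph can be when
its number of edges is prescribed. First, we show that every real symmetric
matrix $A$ with nonnegative entries satisfies the Schatten norm inequality
$\norm{A}_2\le4^{1/3}\norm{A_+}_{3/2}$, and that neither exponent can be
improved. Second, for all $p>0$ and all $n,m$, we find the minimum of $\Ep$ over
connected graphs with $n$ vertices and $m$ edges, up to a factor depending only
on $p$. The answer changes form at $p=3/2$, $2$, $1+\sqrt2$ and $3$. Third, for
$2\le p<1+\sqrt2$ we find the minimum over all graphs with $m$ edges
asymptotically. For the positive square energy it equals
$$
        (2+o(1))(2m)^{6/7},
$$
and generalized quadrangles of order $(q,q^2)$ are asymptotically extremal.
Only the exponent $6/7$ was known before. It follows from the proof that the
largest ratio of negative to positive square energy on $n$ vertices is
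$(\frac12+o(1))n^{1/4}$.
\end{abstract}

\maketitle

\section{Introduction}

By a graph we mean a finite simple graph. If $G$ has $n$ vertices and $m$ edges,
we denote its adjacency matrix by $A=A(G)$, the eigenvalues of $A$ by
$\lambda_1\ge\cdots\ge\lambda_n$, and the average degree by $d=2m/n$. For $p>0$,
the \emph{positive $p$-energy} of $G$ is
\[
        \Ep(G):=\sum_{\lambda_i>0}\lambda_i^p .
\]
The numbers $s^+(G):=\mathcal E_2^+(G)$ and $s^-(G):=2m-s^+(G)$ are the
\emph{positive} and \emph{negative square energies}.

Liu and Tang~\cite{LiuTang}, building on~\cite{LiuTangCore}, showed that the
path minimizes $\Ep$ among connected graphs of given order when $p=4$ and when
$p\ge3$ is an odd integer. The case $p=2$ is a theorem of Liu, Tang and
Zhang~\cite{LTZ}. Such bounds give a graph no credit for its edges beyond a
spanning tree. Our aim is to find out how much positive energy these edges
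force. We therefore study
\begin{align*}
        \mu_p(m)&:=\min\{\Ep(G): G\text{ has }m\text{ edges}\},\\
        \mu_p(n,m)&:=\min\{\Ep(G): G\text{ is connected with }n
        \text{ vertices and }m\text{ edges}\}.
\end{align*}
The closest earlier result is due to Zhang~\cite{Zhang}, who proved that
$\mu_2(m)=m^{6/7+o(1)}$.

The first result is an inequality for matrices. Let $A_+$ be the positive
semidefinite part of a real symmetric matrix $A$, and let $\norm{\cdot}_p$ be
the Schatten $p$-norm. If the entries of $A$ are nonnegative, then
\[
        \norm{A}_2\le4^{1/3}\norm{A_+}_{3/2}
\]
in every dimension (Theorem~\ref{thm:matrix}). No such inequality holds if $3/2$
is increased or $2$ is decreased.

The second result gives the order of $\mu_p(m)$ and $\mu_p(n,m)$ in all cases.
Put
\[
        \gamma(p):=
        \begin{cases}
        p/2, & 0<p\le3/2,\\[1mm]
        \dfrac{3p}{2p+3}, & 3/2\le p\le2,\\[3mm]
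        \dfrac{p(p+1)}{3p+1}, & 2\le p\le1+\sqrt2,\\[2mm]
        1, & p\ge1+\sqrt2,
        \end{cases}
        \qquad
        \beta(p):=
        \begin{cases}
        \dfrac{p(p-1)}{p+1}, & 2\le p\le3,\\[3mm]
        p/2, & p\ge3 .
        \end{cases}
\]
We write $f\lesssim g$ if $f\le Cg$ with $C$ depending only on $p$, and
$f\asymp g$ if $f\lesssim g\lesssim f$. Theorem~\ref{thm:order} states that
$\mu_p(m)\asymp m^{\gamma(p)}$ and
\[
        \mu_p(n,m)\asymp
        \begin{cases}
        d^p+m^{\gamma(p)}+n^{\min\{1,p/2\}}, & 0<p\le1+\sqrt2,\\[1mm]
        d^p+nd^{\beta(p)}, & p\ge1+\sqrt2 .
        \end{cases}
\]
Thus stars are extremal for $\mu_p(m)$ up to a constant factor exactly when
$p\le3/2$, and paths are exactly when $p\ge1+\sqrt2$. In between, graphs from
finite geometry are better than both by a power of $m$.

The third result identifies the leading constant for $2\le p<1+\sqrt2$. By
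Theorem~\ref{thm:sharp},
\[
        \mu_2(m)=(2+o(1))(2m)^{6/7},
\]
and for $2<p<1+\sqrt2$,
\[
        \mu_p(m)=(C_p+o(1))(2m)^{\gamma(p)},
        \qquad
        C_p:=\frac{3p+1}{\bigl(p^p(2p+1)^{2p+1}\bigr)^{1/(3p+1)}} .
\]
The constant is discontinuous at $p=2$, since $C_2\approx1.82$. We also find the
asymptotic maximum of $s^-/s^+$ on $n$ vertices
(Corollary~\ref{cor:ratio}). This part needs the most work, because no
regularity is assumed and no constant factor may be lost. The proof passes to an
induced subgraph whose adjacency matrix is almost positive semidefinite on the
scale of $\lambda_1$, and then uses operator monotonicity to compare $A_+$ with
the degree matrix.

Section~\ref{sec:prelim} fixes notation and introduces the graphs used for the
upper bounds. The three results are proved, in the order above, in
Section~\ref{sec:main}. Appendix~\ref{app:spectrum} contains a character sum
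computation.

\section{Preliminaries and comparison graphs}\label{sec:prelim}

We use Cauchy interlacing, Weyl's inequalities, the Schur product theorem and
the operator monotonicity of $t\mapsto t^\theta$ for $0\le\theta\le1$. All of
these can be found in~\cite{Bhatia}.

A real symmetric matrix decomposes as $A=A_+-A_-$ with $A_\pm\succeq0$ and
$A_+A_-=0$. We put $\Ep(A):=\tr A_+^p$. Entrywise products are denoted by
$\circ$, and principal submatrices by $A[U]$. For $r>0$ and an index $v$, let
\[
        w_r(v):=(A_+^r)_{vv},
        \qquad\text{so that}\qquad
        \sum_vw_r(v)=\mathcal E_r^+(A).
\]
Jensen's inequality for the spectral measure at $v$ gives
\begin{equation}\label{eq:jensen}
        w_r(v)\le w_p(v)^{r/p}\qquad(0<r\le p).
\end{equation}
In a graph, $d_v$ is the degree of $v$, $\Delta$ is the maximum degree, and
$e(U)$ is the number of edges inside $U$. Note that
$d_v=w_2(v)+(A_-^2)_{vv}$.

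The first lemma collects standard facts. Its part~(i) contains the
superadditivity of $\Ep$ over vertex partitions, which is due to Akbari, Kumar,
Mohar and Pragada~\cite{AKMP}.

\begin{lemma}\label{lem:basic}
Let $p>0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every graph $G$ and $U\subseteq V(G)$ we have $\Ep(G[U])\le\Ep(G)$.
If $p\ge1$, then $\Ep(G[U])\le\sum_{v\in U}w_p(v)$, where $w_p$ is computed
in $G$.
\item Real symmetric matrices of the same size satisfy
\[
        \Ep(M_1+M_2+M_3)\le3^{p+1}\sum_{j=1}^3\Ep(M_j).
\]
If $p\ge1$, then $M\mapsto\norm{M_+}_p$ is subadditive.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim of~(i) is interlacing. For the second, extend an orthonormal
eigenbasis of $A[U]$ by zeros. Each of its vectors $z$ satisfies
$(z^\top Az)_+^p\le z^\top A_+^pz$ by convexity, and we sum over $z$. For~(ii),
use $\lambda_{3i-2}(M_1+M_2+M_3)\le\sum_j\lambda_i(M_j)$ and
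$M+M'\preceq M_++M'_+$, respectively.
\end{proof}

The dependence on the order is covered by the following bound; for $p=2$
see~\cite{Zhang}.

\begin{lemma}\label{lem:order}
If $G$ has $n$ vertices, none of them isolated, then
$\Ep(G)\ge(n/2)^{\min\{1,p/2\}}$ for every $p>0$.
\end{lemma}

\begin{proof}
A minimal spanning subgraph without isolated vertices is a disjoint union of
stars. Their vertex sets $V_i$ satisfy $|V_i|\ge2$ and
$\lambda_1(G[V_i])^2\ge|V_i|-1$. For $p\ge2$, Lemma~\ref{lem:basic}(i) gives
$\Ep(G)\ge\sum_i(|V_i|-1)\ge n/2$. For $p<2$, use
$\Ep(G)\ge s^+(G)^{p/2}$.
\end{proof}

For $3/2<p\le3$ our examples come from one family of Cayley graphs. They are
quotients of a slight modification of the affine polar graph $VO_4^-(q)$;
see~\cite{BVM} for the latter. The next lemma is proved in
Appendix~\ref{app:spectrum}.

\begin{lemma}\label{lem:Gamma}
Let $q$ be a prime power and let $r$ be a positive divisor of $q$. There is a
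$q^2(q-1)$-regular graph $\Gamma(q,r)$ on $q^3r$ vertices with the following
spectrum:
\[
\begin{array}{c|ccccc}
\text{eigenvalue} & q^2(q-1) & q & 0 & -q(q-1) & -q^2\\ \hline
\text{multiplicity} & 1 & (r-1)q^2(q-1) & q^3-q & (r-1)q^2 & q-1
\end{array}
\]
\end{lemma}

\begin{corollary}\label{cor:induced}
For every prime power $q$ and every integer $2\le t\le q^4$, the graph
$\Gamma(q,q)$ has an induced subgraph $H(q,t)$ on $t$ vertices with at least
$\binom t2\frac{q^2(q-1)}{q^4-1}$ edges. It satisfies
\[
        \Ep(H(q,t))\le(t/q+q)^p+tq^p\qquad(p>0).
\]
\end{corollary}

\begin{proof}
The stated number of edges is the average over all $t$-subsets. By
Lemma~\ref{lem:Gamma}, $A(\Gamma(q,q))\preceq q^{-1}J+qI$, where $J$ is the
all-ones matrix. This inequality passes to principal submatrices.
\end{proof}

It will be enough to construct graphs with too few vertices and too many edges.

\begin{lemma}\label{lem:adjust}
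Let $H$ have at most $n$ vertices and at least $m$ edges.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $\mu_p(m)\lesssim\Ep(H)$. If $p\ge1$, then
$\mu_p(m)^{1/p}\le\Ep(H)^{1/p}+\sqrt{\Delta(H)}$.
\item If $m\ge n-1$, then $\mu_p(n,m)\lesssim\Ep(H)+n^{\min\{1,p/2\}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Place $H$ on the vertex set $\{1,\ldots,n\}$, and list its edges in increasing
order of their larger endpoints. Every initial segment of the list is the
edge-disjoint union of an induced subgraph $H'$ and a star $S$. Here
$\Ep(H')\le\Ep(H)$, and the only possible positive eigenvalue of $S$ is at most
$\sqrt{\Delta(H)}\le\lambda_1(H)$. Taking the first $m$ edges and applying
Lemma~\ref{lem:basic}(ii) proves~(i).

For~(ii), start from a spanning tree $T$, which is a star if $p\le2$ and a path
if $p>2$. Add the listed edges that are not yet present, one at a time, until
there are $m$ edges. The resulting connected graph has adjacency matrix
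$A(H')+A(S)+A(T')$ for a subgraph $T'$ of $T$. We have $\Ep(T')\le n^{p/2}$ in
the star case and $\Ep(T')\le2^pn$ in the path case, so
Lemma~\ref{lem:basic}(ii) applies again.
\end{proof}

\section{Nonnegative matrices, orders of magnitude, and sharp asymptotics}
\label{sec:main}

Two mechanisms prevent the positive spectrum from being small. The entrywise
powers of $A_-$ are positive semidefinite, and the diagonal of $A^3$ is
nonnegative. The first governs the range $p\le2$ and the second governs
$p\ge2$. At $p=2$ the sharp constant requires both.

\subsection{A Schatten norm inequality for nonnegative matrices}

For strongly regular graphs, positivity of entrywise products of spectral
projections is the classical Krein condition~\cite{BVM}. R\"aty, Sudakov and
Tomon~\cite{RST} used entrywise products and third moments to bound the second
eigenvalue of dense regular graphs from below. Entrywise products are also
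central in the work of Jin, Milojevi\'c, Tomon and Zhang~\cite{JMTZ}, and the
matrices $A_\pm\circ A_\pm$ are the starting point of~\cite{LTZ}. We need a
form of the Krein condition that assumes no regularity and involves only
diagonal entries. It is obtained by the tensor product method for Hadamard
inequalities; compare Ando~\cite{Ando}.

\begin{lemma}\label{lem:cube}
For every real symmetric matrix $A$ and every real vector $g$,
\[
        \sum_{u,v}g_ug_v\bigl((A_+)_{uv}^3-(A_-)_{uv}^3\bigr)
        \le\sum_vg_v^2\,w_{3/2}(v)^2 .
\]
\end{lemma}

\begin{proof}
By the Schur product theorem, $\sum_{u,v}g_ug_v(A_-)_{uv}^3\ge0$. Put
$B=A_+^{3/2}$. For $a,b,c\ge0$ we have
$3abc\le(ab)^{3/2}+(ac)^{3/2}+(bc)^{3/2}$. Applying this in a tensor product
eigenbasis gives
\[
        3\,A_+\otimes A_+\otimes A_+
        \preceq B\otimes B\otimes I+B\otimes I\otimes B+I\otimes B\otimes B .
\]
Evaluate both quadratic forms at $\sum_vg_v\,e_v\otimes e_v\otimes e_v$. The
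left side gives $3\sum_{u,v}g_ug_v(A_+)_{uv}^3$, and each of the three terms on
the right gives $\sum_vg_v^2B_{vv}^2$.
\end{proof}

Suppose now that $A$ has nonnegative entries. With $a=A_{uv}$ and
$z=(A_+)_{uv}$,
\begin{equation}\label{eq:cubic}
        (A_+)_{uv}^3-(A_-)_{uv}^3=a(3z^2-3az+a^2)\ge\frac{a^3}4 .
\end{equation}
Moreover, $w_r(v)>0$ unless row $v$ of $A$ vanishes. Indeed, $w_r(v)=0$ forces
$A_+e_v=0$. Then $(A_-)_{vv}=-A_{vv}\le0$, and so $A_-e_v=0$ as well. Zero rows
are discarded whenever we take negative powers of $w_r$.

\begin{theorem}\label{thm:matrix}
Every real symmetric matrix $A$ with nonnegative entries satisfies
\[
        \norm{A}_2\le4^{1/3}\norm{A_+}_{3/2}.
\]
\end{theorem}

\begin{proof}
Write $b_v=w_{3/2}(v)$ and $E=\sum_vb_v=\norm{A_+}_{3/2}^{3/2}$.
Lemma~\ref{lem:cube} with $g_v=b_v^{-1/2}$ and~\eqref{eq:cubic} give
$\sum_{u,v}A_{uv}^3(b_ub_v)^{-1/2}\le4E$. By H\"older's inequality,
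\[
        \sum_{u,v}A_{uv}^2
        \le\Bigl(\sum_{u,v}\frac{A_{uv}^3}{\sqrt{b_ub_v}}\Bigr)^{2/3}
        \Bigl(\sum_{u,v}b_ub_v\Bigr)^{1/3}
        \le4^{2/3}E^{4/3}.
\qedhere\]
\end{proof}

For graphs, a different choice of weights reaches larger exponents. Sums over
$u\sim v$ run over ordered pairs of adjacent vertices.

\begin{proposition}\label{prop:krein}
If $3/2\le p\le2$, then every graph with $m$ edges satisfies
\[
        2m\le4^{p/3}\lambda_1^{1-p/3}\,\Ep(G).
\]
\end{proposition}

\begin{proof}
Write $\omega_v=w_p(v)$ and $\kappa=(3-p)/(2p)$. By~\eqref{eq:jensen},
$w_{3/2}(v)^2\le\omega_v^{3/p}$. Hence Lemma~\ref{lem:cube} with
$g_v=\omega_v^{-\kappa}$ and~\eqref{eq:cubic} give the first of the inequalities
\[
        \sum_{u\sim v}(\omega_u\omega_v)^{-\kappa}\le4\Ep(G),
        \qquad
        \sum_{u\sim v}(\omega_u\omega_v)^{1/2}\le\lambda_1\Ep(G).
\]
The second is the Rayleigh bound. Since $\kappa p/3=\frac12(1-p/3)$, H\"older's
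inequality with weights $p/3$ and $1-p/3$ gives the result.
\end{proof}

As $\lambda_1^2\le s^+$, the case $p=2$ already removes the error term from the
exponent in Zhang's bound: every graph satisfies $s^+\ge2^{-2/7}m^{6/7}$.

\begin{remark}\label{rem:optimal}
Both exponents in Theorem~\ref{thm:matrix} are optimal, even for adjacency
matrices. Let $q\to\infty$ through powers of $2$. If $3/2<p\le2$ and
$r\asymp q^{2p-3}$, then $\Gamma(q,r)$ has $\norm{A}_2\asymp q^3\sqrt r$ and
$\norm{A_+}_p\asymp q^3$. If $s<2$, then $\Gamma(q,2)$ has
$\norm{A}_s\ge\frac12q^{2+2/s}$ and $\norm{A_+}_{3/2}=O(q^3)$.

The theorem does not follow from the Perron--Frobenius theorem and the
inequalities $\tr A^j\ge0$. The list consisting of $2t$, of $t^3$ copies of
$-1$, and of $k\ge t^3$ copies of $t^3/k$ meets these conditions. It violates
the theorem when $t$ is large and $k$ is much larger, so it is not the nonzero
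spectrum of any symmetric nonnegative matrix.
\end{remark}

\subsection{The order of the minimum positive \texorpdfstring{$p$}{p}-energy}

Positive $p$-energies were introduced by Tang, Liu and Wang~\cite{TLW}. Lower
bounds linear in the order were obtained for $p\ge4$ by Akbari, Kumar, Mohar and
Pragada~\cite{AKMP}, and for $p=3$ by Chen, Wang and Zhang~\cite{CWZ}. Liu and
Tang~\cite[Lemma~3.4]{LiuTang} showed that for $p\ge3$, deleting a vertex $v$
lowers $\Ep$ by at least $d_v^{p/2}$. We prove a counterpart for $2\le p\le3$
at a vertex of maximum degree. Its exponent is $\beta(p)$, and the threshold
$1+\sqrt2$ appears because
\[
        \beta(p)\le1\quad\Longleftrightarrow\quad p\le1+\sqrt2 .
\]

The input is the following local form of the inequality $\tr A^3\ge0$.

\begin{lemma}\label{lem:third}
Every vertex $v$ of a graph satisfies $(d_v-w_2(v))^2\le w_1(v)\,w_3(v)$.
\end{lemma}

\begin{proof}
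We have $d_v-w_2(v)=(A_-^2)_{vv}$, and the square of this number is at most
$(A_-)_{vv}(A_-^3)_{vv}$ by Cauchy--Schwarz. Since $A_{vv}=0$, the first factor
is $w_1(v)$. Since $(A^3)_{vv}\ge0$, the second is at most $w_3(v)$.
\end{proof}

\begin{lemma}\label{lem:deletion}
Let $2\le p\le3$ and $\beta=\beta(p)$. If $v$ is a vertex of maximum degree
$\Delta\ge1$ in $G$, then
\[
        \Ep(G)-\Ep(G-v)\ge\frac13\max\bigl\{\Delta^\beta,\,
        \Delta\lambda_1^{\beta-1}\bigr\}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}(i), the left side is at least $\omega:=w_p(v)$. If
$w_2(v)\ge\Delta/2$, then~\eqref{eq:jensen} gives $\omega\ge(\Delta/2)^{p/2}$.
Otherwise Lemma~\ref{lem:third} gives
\[
        \frac{\Delta^2}4\le w_1(v)w_3(v)\le\omega^{1/p}\cdot\lambda_1^{3-p}\omega .
\]
Both $2^{-p/2}$ and $4^{-p/(p+1)}$ exceed $1/3$, so in either case
\[
        3\omega\ge\min\Bigl\{\Delta^{p/2},\
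        \Delta^{\frac{2p}{p+1}}\lambda_1^{-\frac{p(3-p)}{p+1}}\Bigr\}.
\]
We have $1\le\lambda_1\le\Delta$, $\beta\le p/2$, and
$\frac{2p}{p+1}-\frac{p(3-p)}{p+1}=\beta$. Hence both terms of the minimum are
at least $\Delta^\beta$. In both terms the exponent of $\Delta$ is at least $1$,
so they are also at least $\Delta\lambda_1^{\beta-1}$.
\end{proof}

\begin{proposition}\label{prop:greedy}
Let $G$ have $n$ vertices and $m$ edges, and let $\beta=\beta(p)$. Then
\begin{alignat*}{2}
        m&\le3\lambda_1^{1-\beta}\,\Ep(G)&\qquad&(2\le p\le1+\sqrt2),\\
        n(m/n)^\beta&\le3\,\Ep(G)&&(1+\sqrt2\le p\le3).
\end{alignat*}
\end{proposition}

\begin{proof}
Delete the vertices one at a time, always choosing one of maximum degree in the
current graph. The degrees $\Delta_1,\ldots,\Delta_n$ at the moments of deletion
sum to $m$, and the spectral radius never increases. If $\beta\le1$ and $m\ge1$,
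Lemma~\ref{lem:deletion} gives
$3\Ep(G)\ge\lambda_1(G)^{\beta-1}\sum_i\Delta_i$. If $\beta\ge1$, it gives
$3\Ep(G)\ge\sum_i\Delta_i^\beta\ge n(m/n)^\beta$.
\end{proof}

The matching examples have edge density about $1/\rho$, and their largest
eigenvalue carries a fixed proportion of their positive energy.

\begin{lemma}\label{lem:blocks}
Let $3/2<p\le3$. Put $\alpha=2p/(2p-3)$ if $p\le2$, and $\alpha=2p/(p-1)$ if
$p>2$. There is $C=C(p)\ge1$ such that, for every real $\rho\ge1$, some graph
$B_\rho$ satisfies
\[
        C^{-1}\rho^\alpha\le|V(B_\rho)|\le C\rho^\alpha,
        \qquad
        |E(B_\rho)|\ge C^{-1}\rho^{2\alpha-1},
        \qquad
        \Ep(B_\rho)\le C\rho^{(\alpha-1)p}.
\]
\end{lemma}

\begin{proof}
Suppose that $p\le2$. Let $r$ be the largest power of $2$ not exceeding $\rho$,
and let $q$ be the least power of $2$ exceeding $\rho^{1/(2p-3)}$. Then
$r\le q^{2p-3}\le q$ and $q^3\asymp\rho^{\alpha-1}$. Take $B_\rho=\Gamma(q,r)$.
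By Lemma~\ref{lem:Gamma}, $\Ep(B_\rho)\le q^{3p}+q^{3+p}r\le2q^{3p}$.

Suppose that $p>2$, so that $3\le\alpha<4$. Let $q$ be the least power of $2$
exceeding $\rho$, and take $B_\rho=H(q,\lceil q^\alpha\rceil)$. The claims follow
from Corollary~\ref{cor:induced}, because $\alpha+p=(\alpha-1)p$.
\end{proof}

We now have everything needed for the order of magnitude.

\begin{theorem}\label{thm:order}
Let $p>0$. Then $\mu_p(m)\asymp m^{\gamma(p)}$ for all $m\ge1$. Moreover, for
all $n\ge2$ and $n-1\le m\le\binom n2$, with $d=2m/n$,
\[
        \mu_p(n,m)\asymp
        \begin{cases}
        d^p+m^{\gamma(p)}+n^{\min\{1,p/2\}}, & p\le1+\sqrt2,\\[1mm]
        d^p+nd^{\beta(p)}, & p\ge1+\sqrt2 .
        \end{cases}
\]
\end{theorem}

\begin{proof}
We begin with the lower bounds. Let $G$ have $n$ vertices, none of them
isolated, and $m$ edges, and write $E=\Ep(G)$. Then $E\ge\lambda_1^p\ge d^p$,
and Lemma~\ref{lem:order} supplies the term $n^{\min\{1,p/2\}}$.

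For $p\le3/2$, Theorem~\ref{thm:matrix} gives
$E^{1/p}\ge\norm{A_+}_{3/2}\gtrsim\sqrt m$. For $3/2\le p\le1+\sqrt2$, insert
$\lambda_1\le E^{1/p}$ into Propositions~\ref{prop:krein}
and~\ref{prop:greedy}. This gives $m\lesssim E^{1/\gamma(p)}$, since
\[
        1+\frac{1-p/3}p=\frac{2p+3}{3p},
        \qquad
        1+\frac{1-\beta(p)}p=\frac{3p+1}{p(p+1)} .
\]
For $1+\sqrt2\le p\le3$, Proposition~\ref{prop:greedy} gives
$E\gtrsim nd^{\beta(p)}$. For $p\ge3$, the inequality $\tr A^3\ge0$ and the
power mean inequality give
\[
        \mathcal E_3^+(G)\ge\frac12\sum_i|\lambda_i|^3\ge\frac12nd^{3/2},
        \qquad
        E\ge n\bigl(\mathcal E_3^+(G)/n\bigr)^{p/3}\gtrsim nd^{p/2}.
\]
In the last two ranges $nd^{\beta(p)}\ge2m$, because $d\ge1$. All the lower
bounds follow.

For the upper bound on $\mu_p(m)$, take a star if $p\le3/2$ and a path if
$p\ge1+\sqrt2$. In between, apply Lemma~\ref{lem:adjust}(i) to $B_\rho$ with
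$\rho=(Cm)^{1/(2\alpha-1)}$. This graph has at least $m$ edges, and
\begin{equation}\label{eq:single-block}
        \Ep(B_\rho)\lesssim m^{(\alpha-1)p/(2\alpha-1)}=m^{\gamma(p)}
        \qquad(3/2<p\le1+\sqrt2).
\end{equation}

For $\mu_p(n,m)$, Lemma~\ref{lem:adjust}(ii) shows that it suffices to find a
graph $H$ with at most $n$ vertices, at least $m$ edges, and $\Ep(H)$ of at most
the claimed order. Fix a sufficiently small constant $c=c(p)\le1/16$. If
$m>cn^2$, then $H=K_n$ has $\Ep(H)\lesssim d^p$. So assume that
$\rho_0:=cn^2/m\ge1$.

If $p\le3/2$, take $H=K_{a,a}$ with $a=\lceil\sqrt m\rceil\le n/2$.

Let $3/2<p\le3$, and suppose first that $n\ge C\rho_0^\alpha$. Replace each
vertex of $B_{\rho_0}$ by an independent set of size
$b=\lfloor n/|V(B_{\rho_0})|\rfloor$, and each edge by a complete bipartite
graph. This multiplies the number of edges by $b^2$ and the nonzero eigenvalues
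by $b$. The resulting graph $H$ has at least $n^2/(4C^3\rho_0)\ge m$ edges, and
$\Ep(H)\lesssim(n/\rho_0)^p\lesssim d^p$.

Suppose next that $n<C\rho_0^\alpha$, that is,
\begin{equation}\label{eq:sparse}
        m^\alpha<Cc^\alpha n^{2\alpha-1}.
\end{equation}
If $p\le1+\sqrt2$, take the graph in~\eqref{eq:single-block}. It has at most
$C(Cm)^{\alpha/(2\alpha-1)}$ vertices, which is at most $n$
by~\eqref{eq:sparse} when $c$ is small. If $p\ge1+\sqrt2$, put
$\rho=(C^2d)^{1/(\alpha-1)}$, so that $|E(B_\rho)|\ge d\,|V(B_\rho)|$.
By~\eqref{eq:sparse}, $d^\alpha<C(2c)^\alpha n^{\alpha-1}$, and hence
$|V(B_\rho)|\le n$ when $c$ is small. Let $H$ consist of
$\lfloor n/|V(B_\rho)|\rfloor$ disjoint copies of $B_\rho$. It has at least
$dn/2=m$ edges, and
\[
        \Ep(H)\lesssim n\rho^{(\alpha-1)p-\alpha}\asymp nd^{\beta(p)}.
\]

Finally, let $p>3$. Take the binomial random graph $H$ on $n$ vertices with edge
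probability $\pi=4m/\binom n2\le1$, and note that $1\le\pi n\asymp d$. By
Chebyshev's inequality, $H$ has fewer than $m$ edges with probability at most
$4/9$. Put $R=A(H)-\pi(J-I)$ and $k=\lceil p/2\rceil$. In the expansion of
$\mathbb E\tr R^{2k}$, only closed walks that use each of their edges at least
twice contribute. Such a walk has $j\le k$ distinct edges and at most $j+1$
vertices, and it contributes at most $\pi^j$. Hence
$\mathbb E\tr R^{2k}\lesssim nd^k$. By Markov's inequality, some outcome has at
least $m$ edges and $\tr R^{2k}\lesssim nd^k$. For this outcome,
\[
        \Ep(H)^{1/p}\le\pi n+\norm{R}_p
        \le\pi n+n^{\frac1p-\frac1{2k}}\norm{R}_{2k}
        \lesssim d+n^{1/p}\sqrt d .
\qedhere\]
\end{proof}

\subsection{Sharp asymptotics and generalized quadrangles}

Square energies were first studied systematically by Elphick, Farber, Goldberg
and Wocjan~\cite{EFGW}. Elphick and Linz~\cite{ElphickLinz} observed that $s^+$
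can be much smaller than $s^-$: for generalized quadrangles of order $(q,q^2)$
the ratio $s^-/s^+$ has order $n^{1/4}$. Zhang~\cite{Zhang} showed that this
order is the largest possible, and that the same graphs give the correct
exponent of $\mu_2(m)$. We show that they also give the correct constants.

In this subsection $2\le p<1+\sqrt2$ is fixed, and $\beta=\beta(p)<1$. For a
graph with $m$ edges we set
\[
        \Lambda:=(2m)^{\frac{p+1}{3p+1}},
        \qquad\text{so that}\qquad
        \Lambda^p=(2m)^{\gamma(p)},\qquad\Lambda^{p+1-\beta}=2m .
\]
Call a sequence of graphs \emph{small} if $m\to\infty$ and
$\Ep(G)=O(\Lambda^p)$. Asymptotic notation refers to such a sequence. Clearly
$\lambda_1=O(\Lambda)$. Since $t^2\le1+t^p$ for $t\ge0$, Lemma~\ref{lem:order},
applied after deleting isolated vertices, gives
\begin{equation}\label{eq:splus-small}
        s^+(G)\le3\Ep(G)=O(m^{\gamma(p)}),\qquad\text{where }\gamma(p)<1 .
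\end{equation}

When $s^+$ is small, a vertex set that spans few edges also meets few edges.

\begin{lemma}\label{lem:light}
For every graph with $m$ edges and every vertex set $U$,
\[
        \sum_{v\in U}d_v\le s^++\sqrt{2m}\,\Bigl(\sqrt{2e(U)}+\sqrt{s^+}\Bigr).
\]
\end{lemma}

\begin{proof}
The matrix $M=A_-\circ A_-$ is positive semidefinite, and its row sums are
$d_v-w_2(v)$. By Cauchy--Schwarz,
\[
        \sum_{v\in U}d_v-s^+\le\one_U^\top M\one
        \le(\one_U^\top M\one_U)^{1/2}(\one^\top M\one)^{1/2}
        =\norm{A_-[U]}_2\norm{A_-}_2 .
\]
Now use $\norm{A_-}_2\le\sqrt{2m}$ and
$\norm{A_-[U]}_2\le\norm{A[U]}_2+\norm{A_+}_2$.
\end{proof}

This allows us to remove the vertices responsible for large negative
eigenvalues.

\begin{lemma}\label{lem:clean}
Let $G$ run through a small sequence, and put $\varepsilon=1/\log m$. Then $G$
has an induced subgraph $G'$ with $(1-o(1))m$ edges such that, for large $m$,
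\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Delta(G')\le\Lambda/\varepsilon$;
\item $A(G')\succeq-3\varepsilon^3\Lambda I$;
\item in $G'$, the degrees smaller than $\varepsilon\Lambda$ have sum $o(m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be the set of vertices of $G$ with $d_v>\Lambda/\varepsilon$ or
$w_2(v)>\varepsilon^7\Lambda$. By~\eqref{eq:splus-small},
\[
        |U|\le\frac{2\varepsilon m}\Lambda+\frac{s^+}{\varepsilon^7\Lambda}
        =o(m/\Lambda),
        \qquad\text{so}\qquad
        2e(U)\le\lambda_1|U|=o(m).
\]
By Lemma~\ref{lem:light}, $G':=G-U$ has $(1-o(1))m$ edges. It satisfies~(i).

Since $A\circ A=A$, expanding $(A_+-A)\circ(A_+-A)\succeq0$ gives
\[
        A\succeq2A\circ A_+-A_+\circ A_+ .
\]
For $v\notin U$, the absolute values in row $v$ of the right side sum to at most
\[
        2\sqrt{d_vw_2(v)}+w_2(v)\le3\varepsilon^3\Lambda .
\]
Restricting to $V(G')$ and applying Gershgorin's theorem proves~(ii).

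Let $L$ be the set of vertices of degree less than $\varepsilon\Lambda$ in $G'$.
Then $\lambda_1(G[L])\le\varepsilon\Lambda$, so Proposition~\ref{prop:greedy}
gives
\[
        e(L)\le3(\varepsilon\Lambda)^{1-\beta}\Ep(G)
        =O(\varepsilon^{1-\beta}m)=o(m).
\]
As $s^+(G')\le s^+(G)=o(m)$, Lemma~\ref{lem:light} applied to $G'$ proves~(iii).
\end{proof}

We next split the positive energy of $G'$ into a part $x\Lambda^p$ from the bulk
of the spectrum and a part $y\Lambda^p$ from the outliers. Each of our two
mechanisms then gives an inequality between $x$ and $y$ with no loss in the
constant.

\begin{proposition}\label{prop:two}
Every small sequence has a subsequence along which, for some constants $x,y>0$,
the graphs $G'$ of Lemma~\ref{lem:clean} satisfy
\[
        \Ep(G')=(x+y+o(1))\Lambda^p,
        \qquad
        \lambda_1(G')\le(y^{1/p}+o(1))\Lambda,
\]
and
\begin{equation}\label{eq:first}
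        x\,y^{(2p+1)/p}\ge1 .
\end{equation}
If $p=2$, then in addition
\begin{equation}\label{eq:second}
        x\,y^{1/6}\ge1 .
\end{equation}
\end{proposition}

\begin{proof}
In this proof $A$, $d_v$, $w_r$, $\lambda_1$ and $s^+$ refer to $G'$, while $m$
and $\Lambda$ still refer to $G$. Put $\tau=\Lambda^{3/4}$, and let $\Pi$ be the
spectral projection of $A$ onto the eigenvalues larger than $\tau$. Write
$A_+=A_0+A_1$ with $A_1=\Pi A$. Pass to a subsequence along which
\[
        \tr A_0^p=(x+o(1))\Lambda^p,
        \qquad
        \tr A_1^p=(y+o(1))\Lambda^p
\]
for some $x,y\ge0$. The first two assertions follow, and positivity of $x$ and
$y$ will follow from~\eqref{eq:first}.

We first show that the outliers hardly affect low powers on the diagonal. By
Lemma~\ref{lem:clean}(i), $\Pi_{vv}\le d_v/\tau^2=o(1)$ uniformly in $v$. For
$0<r<p$, H\"older's inequality gives
\[
        w_r(v)=(A_0^r)_{vv}+(A_1^r)_{vv}
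        \le\bigl((A_0^p)_{vv}\bigr)^{r/p}
        +\Pi_{vv}^{1-r/p}\bigl((A_1^p)_{vv}\bigr)^{r/p}.
\]
By Minkowski's inequality, for each fixed such $r$,
\begin{equation}\label{eq:bulk}
        \sum_vw_r(v)^{p/r}\le(x+o(1))\Lambda^p .
\end{equation}
High powers behave in the opposite way. The assumption $p<1+\sqrt2$ says exactly
that $2+1/p>p$. Hence
\begin{equation}\label{eq:outliers}
\begin{aligned}
        \tr A_+^{2+1/p}
        &\le\tau^{2+1/p-p}\tr A_0^p+(\tr A_1^p)^{(2p+1)/p^2}\\
        &=\bigl(y^{(2p+1)/p^2}+o(1)\bigr)\Lambda^{2+1/p}.
\end{aligned}
\end{equation}

We now prove~\eqref{eq:first}. Let $W=\{v:d_v\ge\varepsilon\Lambda\}$ and
$\theta=(p-1)/p$. For $v\in W$, Lemma~\ref{lem:third} gives
\[
        d_v-2w_2(v)
        \le d_v\Bigl(1-\frac{w_2(v)}{d_v}\Bigr)^{\frac{2p}{p+1}}
        \le\bigl(w_1(v)^p\bigr)^{\frac1{p+1}}
        \bigl(w_3(v)d_v^{-\theta}\bigr)^{\frac p{p+1}}.
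\]
By Lemma~\ref{lem:clean}(iii) and~\eqref{eq:splus-small}, the left sides sum to
$(1-o(1))2m$. H\"older's inequality and~\eqref{eq:bulk} with $r=1$ therefore
yield
\begin{equation}\label{eq:holder}
        (1-o(1))(2m)^{p+1}
        \le(x+o(1))\Lambda^p\Bigl(\sum_{v\in W}w_3(v)d_v^{-\theta}\Bigr)^p .
\end{equation}

To estimate the last sum, let $D$ be the diagonal matrix of degrees and put
$\kappa=3\varepsilon^3\Lambda$. We have $A\preceq D$, since the Laplacian is
positive semidefinite, and $A_-\preceq\kappa I$ by Lemma~\ref{lem:clean}(ii).
Thus $A_++\kappa I\preceq D+2\kappa I$. Operator monotonicity of $t^\theta$,
followed by inversion, gives
\[
        (D+2\kappa I)^{-\theta}\preceq(A_++\kappa I)^{-\theta}.
\]
For $v\in W$ we have $d_v+2\kappa\le(1+6\varepsilon^2)d_v$. Consequently,
\begin{align*}
        \sum_{v\in W}w_3(v)d_v^{-\theta}
        &\le(1+o(1))\tr\bigl(A_+^3(D+2\kappa I)^{-\theta}\bigr)\\
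        &\le(1+o(1))\tr\bigl(A_+^3(A_++\kappa I)^{-\theta}\bigr)
        \le(1+o(1))\tr A_+^{2+1/p}.
\end{align*}
Insert this and~\eqref{eq:outliers} into~\eqref{eq:holder}. Since
$(2m)^{p+1}=\Lambda^{3p+1}$, we obtain~\eqref{eq:first}.

Finally, let $p=2$, so that $2m=\Lambda^{7/3}$. Let $F$ be the set of ordered
adjacent pairs $(u,v)$ with $(A_+)_{uv}\le\varepsilon$. At most
$s^+/\varepsilon^2=o(m)$ adjacent pairs lie outside $F$, so $|F|=(1-o(1))2m$.
The expression in~\eqref{eq:cubic} is at least $1-3\varepsilon$ on $F$, and it is
nonnegative elsewhere. Put $b_v=w_{3/2}(v)$. Lemma~\ref{lem:cube} with
$g_v=b_v^{-1/3}$ and the Rayleigh bound give, respectively,
\[
        (1-3\varepsilon)\sum_{(u,v)\in F}(b_ub_v)^{-1/3}\le\sum_vb_v^{4/3},
        \qquad
        \sum_{(u,v)\in F}(b_ub_v)^{2/3}\le\lambda_1\sum_vb_v^{4/3}.
\]
By H\"older's inequality and~\eqref{eq:bulk} with $r=3/2$,
\[
        |F|\le(1+o(1))\lambda_1^{1/3}\sum_vb_v^{4/3}
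        \le\bigl(xy^{1/6}+o(1)\bigr)\Lambda^{7/3},
\]
which is~\eqref{eq:second}.
\end{proof}

Taking weighted geometric means of~\eqref{eq:first} and~\eqref{eq:second}, we see
that for $p=2$,
\begin{equation}\label{eq:between}
        x\,y^c\ge1\qquad(1/6\le c\le5/2).
\end{equation}
The sharp constants now follow from the inequality of arithmetic and geometric
means.

\begin{theorem}\label{thm:sharp}
As $m\to\infty$,
\[
        \mu_2(m)=(2+o(1))(2m)^{6/7}.
\]
For each fixed $2<p<1+\sqrt2$,
\[
        \mu_p(m)=(C_p+o(1))(2m)^{\frac{p(p+1)}{3p+1}},
        \qquad
        C_p=\frac{3p+1}{\bigl(p^p(2p+1)^{2p+1}\bigr)^{1/(3p+1)}} .
\]
\end{theorem}

\begin{proof}
Choose a sequence of minimizers along which $\mu_p(m)/\Lambda^p$ tends to its
lower limit. It is small by Theorem~\ref{thm:order}. Since $\Ep(G)\ge\Ep(G')$,
the lower limit is at least the number $x+y$ from Proposition~\ref{prop:two}. If
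$p=2$, then~\eqref{eq:between} gives $x+y\ge2\sqrt{xy}\ge2$. If $p>2$, then
\begin{equation}\label{eq:amgm}
        x+y\ge C_p\bigl(x\,y^{(2p+1)/p}\bigr)^{p/(3p+1)},
\end{equation}
and the right side is at least $C_p$ by~\eqref{eq:first}. Note
that~\eqref{eq:amgm} holds for all positive $x,y$, with equality when
$x/y=p/(2p+1)$.

For the upper bounds we use the fact that the ratio of consecutive primes tends
to $1$. Let $p=2$, and let $q$ be the least prime with $q^6(q-1)\ge2m$. Then
$q^7=(1+o(1))2m$. By Lemma~\ref{lem:Gamma}, the graph $H=\Gamma(q,q)$ has at
least $m$ edges, and
\[
        s^+(H)=2q^4(q-1)^2=(2+o(1))(2m)^{6/7}.
\]

Let $p>2$. For a prime $q$, put
\[
        t=\Bigl\lceil\Bigl(\frac{2p+1}p\,q^{2p}\Bigr)^{1/(p-1)}\Bigr\rceil .
\]
Then $q^2=o(t)$ and $t=o(q^4)$. Choose the least large prime $q$ for which the
edge count in Corollary~\ref{cor:induced} is at least $m$, and let $H=H(q,t)$.
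Then $t^2/q=(1+o(1))2m$. The numbers $X=tq^p$ and $Y=(t/q)^p$ satisfy
\[
        \Ep(H)\le(1+o(1))(X+Y),
        \qquad
        \frac XY\to\frac p{2p+1},
        \qquad
        XY^{(2p+1)/p}=(t^2/q)^{p+1}.
\]
By the equality case of~\eqref{eq:amgm},
$\Ep(H)\le(C_p+o(1))(2m)^{\gamma(p)}$.

In both cases $\sqrt{\Delta(H)}\le q^{3/2}=o(\Lambda)$, because
$\Lambda\asymp q^{(p+1)/(p-1)}$. Lemma~\ref{lem:adjust}(i) therefore gives the
same asymptotic bounds for graphs with exactly $m$ edges.
\end{proof}

The same two inequalities determine how unequal the square energies can be.

\begin{corollary}\label{cor:ratio}
The maximum of $s^-(G)/s^+(G)$ over graphs with $n$ vertices and at least one
edge is $(\frac12+o(1))n^{1/4}$.
\end{corollary}

\begin{proof}
Let $q$ be the largest prime with $q^4\le n$, and add isolated vertices to
$\Gamma(q,q)$. The resulting graph has ratio
$q^2/(2(q-1))-1=(\frac12+o(1))n^{1/4}$.

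Conversely, take a sequence of maximizers along which the ratio divided by
$n^{1/4}$ tends to its upper limit. For large $n$ they satisfy
\[
        2m\ge s^-\ge\tfrac13n^{1/4}s^+,
        \qquad
        s^+\ge\max\{1,(2m/n)^2\}.
\]
Hence $m\to\infty$ and $2m\le3n^{7/4}$, so $s^+\le6mn^{-1/4}=O(m^{6/7})$. Thus
the sequence is small for $p=2$, and Proposition~\ref{prop:two} applies. The
average degree of $G'$ is at most $\lambda_1(G')$, so
$n\ge(y^{-1/2}-o(1))\Lambda^{4/3}$. Therefore
\[
        \frac{s^-(G)}{s^+(G)}\le\frac{2m}{s^+(G')}
        =\frac{\Lambda^{1/3}}{x+y+o(1)}
        \le\Bigl(\frac{y^{1/8}}{x+y}+o(1)\Bigr)n^{1/4}.
\]
By~\eqref{eq:between},
$y^{1/8}/(x+y)\le\frac12(xy^{3/4})^{-1/2}\le\frac12$.
\end{proof}

\begin{remark}\label{rem:GQ}
The collinearity graph of a generalized quadrangle of order $(q,q^2)$ has
$(q+1)(q^3+1)$ vertices and degree $q(q^2+1)$, and its other eigenvalues are
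$q-1$ and $-q^2-1$; see~\cite{BVM}. It has $2m=(1+o(1))q^7$ and
$s^+=(2+o(1))q^6$. These graphs are therefore asymptotically extremal both in
Theorem~\ref{thm:sharp} for $p=2$ and in Corollary~\ref{cor:ratio}. They have
$x=y=1$, so equality holds in both~\eqref{eq:first} and~\eqref{eq:second}. The
examples for $p>2$ are much smaller induced subgraphs of $\Gamma(q,q)$, for
which the Krein condition is slack. This explains the jump of the constant at
$p=2$.
\end{remark}

\begin{remark}
Outside the range $2\le p<1+\sqrt2$, Theorem~\ref{thm:order} gives the order of
$\mu_p(m)$ but not the leading constant. We also do not know the best constant
in Theorem~\ref{thm:matrix}. The graph $K_2$ shows that it lies between $\sqrt2$
and $4^{1/3}$.
\end{remark}

\appendix

\section{The spectrum of the graphs \texorpdfstring{$\Gamma(q,r)$}{Gamma(q,r)}}
\label{app:spectrum}

Here we prove Lemma~\ref{lem:Gamma}. Let $\Tr$ and $\Nm$ be the trace and norm
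from $\FF_{q^2}$ to $\FF_q$, and let $Z$ be an additive subgroup of $\FF_q$ of
index $r$. Define $\Gamma(q,r)$ to be the Cayley graph of
$\FF_{q^2}\times\FF_q\times(\FF_q/Z)$ with connection set
\[
        \bigl\{(u,\,z,\,\Nm(u)/z+Z):u\in\FF_{q^2},\ z\in\FF_q^\times\bigr\}.
\]
This set has $q^2(q-1)$ elements, is closed under negation, and does not contain
zero.

Fix a nontrivial additive character $\psi$ of $\FF_q$. The characters of the
group are indexed by $a\in\FF_{q^2}$, $b\in\FF_q$, and the $r$ elements
$c\in\FF_q$ for which $\psi$ is trivial on $cZ$. The corresponding eigenvalue is
\[
        \lambda(a,b,c)=\sum_{z\ne0}\psi(bz)
        \sum_{u\in\FF_{q^2}}\psi\Bigl(\Tr(au)+\frac cz\Nm(u)\Bigr).
\]

Let $c=0$. The eigenvalue is $0$ if $a\ne0$. If $a=0$, it is $q^2(q-1)$ for
$b=0$ and $-q^2$ for $b\ne0$.

Let $c\ne0$, and put $c'=c/z$. Then
\[
        \Tr(au)+c'\Nm(u)=c'\Nm\bigl(u+a^q/c'\bigr)-\Nm(a)/c' .
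\]
The norm takes each nonzero value $q+1$ times, so
$\sum_u\psi(c'\Nm(u))=1-(q+1)=-q$. Hence
\[
        \lambda(a,b,c)=-q\sum_{z\ne0}\psi\bigl(z(b-\Nm(a)/c)\bigr)
        =\begin{cases}
        -q(q-1), & b=\Nm(a)/c,\\
        q, & \text{otherwise}.
        \end{cases}
\]
Counting the triples $(a,b,c)$ of each type gives the multiplicities in
Lemma~\ref{lem:Gamma}.

\end{document}
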